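\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\D{\mathbb D}
\newcommand\HH{\mathbb H}
\newcommand\Om{\Omega}
\newcommand\z{\zeta}
\newcommand\car{Carath\'eodory\ }
\newcommand\Fix{\operatorname{Fix}}
\newcommand\Hol{\operatorname{Hol}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\id{\operatorname{id}}
\def\bp{{\sc Proof: }}
\def\ep{{}{\hfill $\Box$} \vskip 5pt \par}
\def\oec{{}{\hspace*{\fill} $\lhd$} \vskip 5pt \par}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Lempert's theorem and Kodaira fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

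{\sc Abstract:}
We show that the \car and Kobayashi metrics differ on the universal covers of two
families of Kodaira fibrations: all ramified Galois base changes, and the
Atiyah--Kodaira surfaces built from curves of large injectivity radius.
We also extend Vigu\'e's theorem on fixed point sets from convex domains to all
two-dimensional Lempert manifolds.

\section{Introduction}

Write $\D$ for the unit disk. A connected complex manifold $\Om$ carries two
natural infinitesimal metrics, those of \car and of Kobayashi:
\begin{align*}
\gamma_\Om(x;v) &= \sup\{|dF_x(v)| : F\in\Hol(\Om,\D),\ F(x)=0\},\\
\kappa_\Om(x;v) &= \inf\{1/s : s>0,\ \phi\in\Hol(\D,\Om),\ \phi(0)=x,\ \phi'(0)=sv\}.
\end{align*}
The Schwarz lemma gives $\gamma_\Om\le\kappa_\Om$. Lempert \cite{lem81,lem82} proved
that equality holds on bounded convex domains.

A convex domain that covers a compact manifold is symmetric, by a theorem of Frankel
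\cite{fr89}. One can ask whether the equality $\gamma_\Om=\kappa_\Om$, which is
weaker than convexity, is already this restrictive. Markovic \cite{mar18} showed
that the equality fails on Teichm\"uller space, where the quotient is not compact.
For compact quotients, the classical test cases are the following surfaces.

\begin{defin}
A \emph{Kodaira fibration} is a holomorphic submersion $\pi:M\to B$ from a compact
connected complex surface onto a compact Riemann surface, whose fibers are connected
and are not all isomorphic.
\end{defin}

The universal cover of $M$ is a contractible bounded domain in $\C^2$ \cite{gr71}.
We know of no Kodaira fibration for which it had been decided whether the two metrics
agree on this domain. We decide it for two families.

\begin{theorem}
\label{thm1}
Let $M\to B$ be a Kodaira fibration with universal cover $\Om$. If some
automorphism of $M$ other than the identity fixes every point of one fiber,
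then $\gamma_\Om\ne\kappa_\Om$.
\end{theorem}

To produce examples, start with any Kodaira fibration $M\to B$ and any Galois cover
$B'\to B$ with at least one ramification point. A deck transformation fixing that
point acts on the Kodaira fibration $M\times_BB'\to B'$ as the theorem requires.
In particular, every Kodaira fibration has a double cover, branched along two
fibers, to which Theorem~\ref{thm1} applies. The proof is in Section~\ref{secfib}.

The second family is the original one of Kodaira \cite{ko67} and Atiyah \cite{at69}.
Its members are cyclic branched covers, of some degree $d$, constructed from a
compact hyperbolic Riemann surface $C$. We recall the construction, and prove the
next theorem, in Section~\ref{secak}.

\begin{theorem}
\label{thm2}
For each $d\ge2$ there is a number $R_d$ with the following property.
If $C$ has a point where the injectivity radius is at least $R_d$, then
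$\gamma_\Om\neq\kappa_\Om$ on the universal cover $\Om$ of every Atiyah--Kodaira
surface of degree $d$ built from $C$.
\end{theorem}

Equality of the two metrics passes to holomorphic retracts and to increasing unions.
So the domains in these theorems are not retracts of bounded convex domains, and are
not increasing unions of domains biholomorphic to bounded convex ones.

Theorem~\ref{thm1} comes from a statement about fixed points.

\begin{defin}
A \emph{complex geodesic} in $\Om$ is a map $\phi\in\Hol(\D,\Om)$ with a left
inverse in $\Hol(\Om,\D)$. We call $\Om$ a \emph{Lempert manifold} if it is taut and
any two of its points lie in the range of a complex geodesic.
\end{defin}

\begin{theorem}
\label{thm3}
Let $f$ be a holomorphic self-map of a Lempert manifold $\Om$, and suppose that its
fixed point set $\Fix f$ is not empty. Then $\Fix f$ is connected. If it has
dimension one, it is the range of a complex geodesic. Consequently, when
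$\dim\Om=2$, the set $\Fix f$ is a holomorphic retract of $\Om$.
\end{theorem}

This is proved in Section~\ref{secfix}. No uniqueness of geodesics and no smoothness
of the metrics is assumed.

Our results fall short of the general statements that they suggest. We do not treat
every Kodaira fibration, and we do not prove that fixed point sets of higher
dimension are retracts. These questions are left open in Section~\ref{secopen}.

\section{History}

Lempert manifolds need not be biholomorphic to convex domains. The first example
was the symmetrized bidisk, studied by Agler and Young \cite{ay04} and by Costara
\cite{co04}. It was followed by the tetrablock \cite{ekz13}, and by the quotients of
Lie balls by a reflection \cite{ed23}.

For convex domains with a compact quotient, everything is known.

\begin{theorem} \cite{fr89}
A bounded convex domain that covers a compact complex manifold is biholomorphic to a
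bounded symmetric domain.
\end{theorem}

The closest predecessor of Theorems~\ref{thm1} and~\ref{thm2} is the following result.
Markovic proved it for closed surfaces, and the punctured case is in \cite{gm20}.

\begin{theorem} \cite{mar18,gm20}
The \car and Kobayashi metrics differ on every Teichm\"uller space
${\mathcal T}_{g,n}$ of dimension at least two.
\end{theorem}

Recently Apisa, Aygun, Novikov and Zimmer \cite{aanz} determined the Teichm\"uller
disks on which the metrics agree in genus zero, and, up to one possible exception,
in genus one. The space ${\mathcal T}_{0,5}$ is the universal cover of a family of
punctured spheres over a punctured sphere, so it resembles our domains.
However, these arguments use Teichm\"uller's description of the extremal disks,
together with Dehn twists at a cusp. A Kodaira fibration has no cusp, and its
extremal disks are not known.

Vesentini \cite{ve81} observed that a complex geodesic through two fixed points
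consists of fixed points, provided that it is the only geodesic through them.
For convex domains Vigu\'e removed the proviso.

\begin{theorem} \cite{vig85}
The fixed point set of a holomorphic self-map of a bounded convex domain is either
empty or a holomorphic retract.
\end{theorem}

His proof averages maps into the domain, which requires convexity. We average maps
into $\D$ instead, and recover the geodesic from a curvature computation.
Averaging \car extremals over a symmetry is an old device; it is used for the
symmetrized polydisk in \cite{nptz}, for example. In Section~\ref{secak} we test
extremal functions on graphs of M\"obius maps. These are the balanced disks of Agler
and McCarthy \cite{am03}.

\section{Definitions and auxiliary results}

We write $k_\Om$ for the Kobayashi distance, and put
\[
c^*_\Om(x,y)=\sup\{|F(y)| : F\in\Hol(\Om,\D),\ F(x)=0\}.
\]
The Poincar\'e metric is $|d\z|/(1-|\z|^2)$, of curvature $-4$.

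We use the following standard facts \cite{jp13,kob98}. The functions $\gamma_\Om$
and $c^*_\Om$ are continuous, and the suprema defining them are attained.
The distance $k_\Om$ is the integrated form of $\kappa_\Om$. A complete hyperbolic
manifold is taut, and on a taut manifold the infimum defining $\kappa_\Om$ is
attained. So if $\Om$ is taut, $v\ne0$ and $\gamma_\Om(x;v)=\kappa_\Om(x;v)$, the
Schwarz lemma gives a complex geodesic $\phi$ with $\phi(0)=x$ and $\phi'(0)$ a
multiple of $v$.

Suppose that $\Om$ is a Lempert manifold. Then $c^*_\Om=\tanh k_\Om$. For $r<1$ the
ball $\{y:c^*_\Om(x,y)\le r\}$ consists of the points $\phi(\z)$ with
$\phi\in\Hol(\D,\Om)$, $\phi(0)=x$ and $|\z|\le r$. By tautness it is compact, so
$\Om$ is complete hyperbolic. Taking limits of geodesics through $x$ and a nearby
point, together with their left inverses, shows that $\gamma_\Om=\kappa_\Om$.

Now let $f$ be a holomorphic self-map of a hyperbolic manifold $\Om$.
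A small Kobayashi ball about a fixed point is invariant under $f$, and is
biholomorphic to a bounded domain. So the following theorem, proved by Vigu\'e for
bounded domains, applies.

\begin{theorem} \cite{vig86}
\label{thmvig}
Each component of $\Fix f$ is a closed complex submanifold of $\Om$, and the
tangent space of $\Fix f$ at $x$ is $\ker(df_x-I)$.
\end{theorem}

For $x\in\Fix f$, the map $df_x$ does not increase $\kappa_\Om(x;\cdot)$.
Its powers are therefore bounded, locally uniformly in $x$. Hence
\[
P_x=\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}(df_x)^j
\]
exists, is a projection of $T_x\Om$ onto $T_x\Fix f$, and depends holomorphically
on $x\in\Fix f$. Call a function $\Phi$ \emph{invariant} if $\Phi\circ f=\Phi$.

\begin{lemma}
\label{leminv}
(i) If $F\in\Hol(\Om,\D)$ and $\Fix f\ne\emptyset$, there is an invariant
$\Phi\in\Hol(\Om,\D)$ that agrees with $F$ on $\Fix f$.

(ii) If $\Phi$ is holomorphic and invariant, then $d\Phi_x\circ P_x=d\Phi_x$ for all
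$x\in\Fix f$.
\end{lemma}
\bp
For (i), let $\Phi$ be a subsequential limit of $\frac1n\sum_{j<n}F\circ f^j$.
It is invariant and equals $F$ on $\Fix f$, so it maps into the open disk by the
maximum principle. For (ii), average the identities $d\Phi_x\circ(df_x)^j=d\Phi_x$.
\ep

\section{Fixed point sets}
\label{secfix}

The main step is a proposition that assumes equality of the metrics only along the
fixed curve.

\begin{prop}
\label{propfix}
Let $f$ be a holomorphic self-map of a complete hyperbolic manifold $\Om$, and let
$X$ be a one-dimensional component of $\Fix f$. Suppose that
$\gamma_\Om=\kappa_\Om$ on all vectors tangent to $X$. Then $X$ is the range of a
complex geodesic.
\end{prop}

\bp
A geodesic tangent to $X$ need not lie in $X$. We shall show that it nevertheless
computes the curvature of $\gamma_\Om$ on $X$.

Near a given point of $X$, choose coordinates $(z,w)\in\C\times\C^{n-1}$ in which
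$X=\{w=0\}$. Then $P_{(z,0)}(\xi,\eta)=(\xi+\beta(z)\eta,0)$ for a holomorphic row
vector $\beta$. Replacing $z$ by $z+\beta(z)w$, we may assume that $\beta=0$.
By Lemma~\ref{leminv}(ii), every invariant $\Phi\in\Hol(\Om,\D)$ then satisfies
$\partial_w\Phi(z,0)=0$. Put $E(z,w)=\Phi(z,w)-\Phi(z,0)$. After shrinking the
chart, Cauchy's estimates give
\begin{equation}
\label{eqE}
|E|+|\partial_zE|\le K\|w\|^2,\qquad \|\partial_wE\|\le K\|w\|,
\end{equation}
with $K$ independent of $\Phi$. Define
\[
\lambda(z)=\gamma_\Om\big((z,0);(1,0)\big).
\]
This function is continuous and positive.

Fix $z_0$ in the chart. By hypothesis there is a complex geodesic $\phi$ which near
$\z=0$ has the form $\phi=(a,b)$, with
\[
a(0)=z_0,\qquad \lambda(z_0)|a'(0)|=1,\qquad b(\z)=O(|\z|^2).
\]

{\sc Claim 1.} As $\z\to0$,
\begin{equation}
\label{eqosc}
\lambda(a(\z))\,|a'(\z)|=\frac1{1-|\z|^2}+O(|\z|^3).
\end{equation}

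For an invariant $\Phi\in\Hol(\Om,\D)$, set $h_\Phi(\z)=\Phi(a(\z),0)$.
By \eqref{eqE},
\begin{equation}
\label{eqh}
h_\Phi-\Phi\circ\phi=O(|\z|^4),\qquad h_\Phi'-(\Phi\circ\phi)'=O(|\z|^3),
\end{equation}
uniformly in $\Phi$.

Given a small $\z$, Lemma~\ref{leminv}(i) provides an invariant $\Phi$ with
$|\partial_z\Phi(a(\z),0)|=\lambda(a(\z))$. The left side of \eqref{eqosc} is then
$|h_\Phi'(\z)|$. The Schwarz--Pick lemma gives
$|(\Phi\circ\phi)'(\z)|\le1/(1-|\z|^2)$, so \eqref{eqh} yields the upper bound in
\eqref{eqosc}.

For the lower bound, choose an invariant $\Phi$ with $\Phi(z_0,0)=0$ and
$h_\Phi'(0)=1$. Then $(\Phi\circ\phi)'(0)=1$, so $\Phi\circ\phi=\id$.
Holomorphic maps decrease the \car metric, so by \eqref{eqh}
\[
\lambda(a(\z))|a'(\z)|\ \ge\ \frac{|h_\Phi'(\z)|}{1-|h_\Phi(\z)|^2}
=\frac1{1-|\z|^2}+O(|\z|^3).
\]
\oec

{\sc Claim 2.} The function $u=\log\lambda$ is smooth, and $\Delta u=4\lambda^2$.

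Take logarithms in \eqref{eqosc} and substitute $\z=a^{-1}(z)$. Since
$|a^{-1}(z)|^2=\lambda(z_0)^2|z-z_0|^2+O(|z-z_0|^3)$, we get
\[
u(z)=-\log|a'(a^{-1}(z))|+\lambda(z_0)^2|z-z_0|^2+O(|z-z_0|^3).
\]
The first term on the right is harmonic. Therefore
\begin{equation}
\label{eqmean}
\frac1{2\pi}\int_0^{2\pi}u(z_0+re^{i\theta})\,d\theta
=u(z_0)+\lambda(z_0)^2r^2+o(r^2)\qquad(r\to0),
\end{equation}
and this holds at every $z_0$ in the chart.

Let $q$ be a logarithmic potential solving $\Delta q=4\lambda^2$ on a smaller disk.
As $\lambda$ is continuous, Jensen's formula gives \eqref{eqmean} with $q$ in place of
$u$. So the circular means of the continuous function $u-q$ differ from its central
values by $o(r^2)$. By Blaschke's criterion, $u-q$ is harmonic. (Indeed, for
$\varepsilon>0$ and $g$ harmonic, neither of the functions
$\pm(u-q-g)+\varepsilon|z|^2$ can have an interior maximum.)
Thus $\Delta u=4e^{2u}$ weakly, and elliptic regularity shows that $u$ is smooth.
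\oec

So $\gamma_\Om$ restricts to a smooth conformal metric of curvature $-4$ on $X$.
This metric is also the restriction of $\kappa_\Om$. It is complete, because $X$ is
closed and $\Om$ is complete hyperbolic. Hence there is a holomorphic covering
$p:\D\to X$ that pulls it back to the Poincar\'e metric. In particular
$\gamma_\Om(p(0);p'(0))=1$. Choose $F\in\Hol(\Om,\D)$ with $F(p(0))=0$ and
$(F\circ p)'(0)=1$. Then $F\circ p=\id$, and $p$ is a complex geodesic with range $X$.
\ep

{\sc Proof of Theorem \ref{thm3}.}
Fix $y\in\Fix f$, and let $Y$ be any component of $\Fix f$. We show that $y\in Y$.
The function $D=c^*_\Om(y,\cdot)$ has compact sublevel sets, so it attains a minimum
$r$ on $Y$, at a point $x$. Suppose that $r>0$.

Take a complex geodesic $\phi$ with $\phi(0)=y$ and $\phi(r)=x$, and put
$v=-P_x\phi'(r)$. This vector is tangent to $Y$, so there is a smooth curve $x_s$ in
$Y$ with $x_0=x$ and initial velocity $v$. By Lemma~\ref{leminv}(i), there are
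invariant functions $\Phi_s\in\Hol(\Om,\D)$ with
\[
\Phi_s(y)=0,\qquad \Phi_s(x_s)=D(x_s).
\]
Along some sequence $s\downarrow0$ they converge to an invariant $\Phi$, with
$\Phi(y)=0$ and $\Phi(x)=r$. The Schwarz lemma forces $\Phi\circ\phi=\id$.
By Lemma~\ref{leminv}(ii),
\[
d\Phi_x(v)=-d\Phi_x(\phi'(r))=-1 .
\]
Since $|\Phi_s(x)|\le r$, Taylor's formula gives, along the sequence,
\[
D(x_s)=\re\Phi_s(x)+s\re\, (d\Phi_s)_x(v)+O(s^2)\le r-s+o(s).
\]
This contradicts the choice of $r$. So $r=0$ and $y\in Y$, which proves that
$\Fix f$ is connected.

If $\Fix f$ has dimension one, it is the range of a complex geodesic $\phi$ by
Proposition~\ref{propfix}. If $F$ is a left inverse, $\phi\circ F$ retracts $\Om$
onto it. When $\dim\Om=2$, the only other possibilities are a point and $\Om$ itself,
and both are retracts.
\ep

\section{Fibrations with a fixed fiber}
\label{secfib}

Let $M\to B$ be a Kodaira fibration, with universal cover $\Om$. The base and the
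fibers have genus at least two \cite[V.14]{bhpv}. So $M$ contains no entire curve.
By Brody's theorem it is hyperbolic, and hence $\Om$ is complete hyperbolic.

Since $\pi_2(B)=0$, the fundamental group $N$ of a fiber injects into $\pi_1(M)$,
and $\Om/N$ is the pullback of the fibration to the universal cover $\D$ of $B$.
Let $X_t$ denote the fiber of $\Om\to\D$ over $t$. It is simply connected, $N$ acts
on it freely, and the quotients $X_t/N$ are the fibers of $M$.

\begin{lemma}
\label{lemfib}
No $X_t$ is the range of a complex geodesic of $\Om$.
\end{lemma}
\bp
Suppose that one is, say $X_0$. Then there is $\Phi\in\Hol(\Om,\D)$ whose
restriction to $X_0$ is a biholomorphism onto $\D$. Write $\Phi_t=\Phi|_{X_t}$, and
fix $t$.

The family $\Om/N\to\D$ is smoothly trivial. So there is an orientation preserving
diffeomorphism $h:X_0\to X_t$ that commutes with $N$. The function
$x\mapsto k_\Om(x,h(x))$ is continuous and $N$-invariant, and $X_0/N$ is compact,
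so it is bounded by a constant $K$. As $\Phi$ decreases distances, the map
\[
q=\Phi_t\circ h\circ\Phi_0^{-1}:\D\to\D
\]
moves each point a hyperbolic distance at most $K$. Moving along geodesic segments,
we see that $q$ is proper and is properly homotopic to the identity. So $\Phi_t$ is
a proper holomorphic map of degree one, and is therefore a biholomorphism.

For $n\in N$, define automorphisms of $\D$ by
\[
A_0=\Phi_0\circ n\circ\Phi_0^{-1},\qquad A_t=\Phi_t\circ n\circ\Phi_t^{-1}.
\]
They satisfy $q\circ A_0=A_t\circ q$. Thus, for every $\z\in\D$,
\[
k_\D(A_0\z,A_t\z)\le k_\D(A_0\z,qA_0\z)+k_\D(A_tq\z,A_t\z)\le2K .
\]
So $A_0$ and $A_t$ have the same boundary values, and are equal. It follows that
$\Phi_t^{-1}\circ\Phi_0$ commutes with $N$, and induces an isomorphism from $X_0/N$
to $X_t/N$. Since $t$ was arbitrary, all the fibers of $M$ are isomorphic, which is
a contradiction.
\ep

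{\sc Proof of Theorem \ref{thm1}.}
Let $g\ne\id$ be an automorphism of $M$ that fixes a fiber pointwise, and let $X_0$
lie over that fiber. Lift $g$ to an automorphism $f$ of $\Om$ that fixes a point of
$X_0$. By uniqueness of lifts, $f$ fixes all of $X_0$. As $f\neq\id$,
Theorem~\ref{thmvig} shows that $X_0$ is a component of $\Fix f$.
By Lemma~\ref{lemfib} and Proposition~\ref{propfix}, there is a vector tangent to
$X_0$ at which $\gamma_\Om<\kappa_\Om$.
\ep

\section{Atiyah--Kodaira surfaces}
\label{secak}

Let $C=\D/\Gamma$ be a compact Riemann surface, with $\Gamma$ acting freely.
Let $C_1\to C$ be a connected unramified double cover, with involution $\iota$, and
fix $d\ge2$. For a suitable finite unramified cover $p:B\to C_1$, there is a cyclic
cover $M\to B\times C_1$ of degree $d$ that is totally ramified over the two disjoint
graphs of $p$ and $\iota\circ p$, and unramified elsewhere. The projection $M\to B$
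is a Kodaira fibration \cite{ko67,at69,hi69}. We call any such $M$ an
\emph{Atiyah--Kodaira surface of degree $d$ built from $C$}.
Since $\Gamma$ is residually finite, every $C$ has finite covers to which
Theorem~\ref{thm2} applies.

The local model is the cover of a bidisk branched along its diagonal. For
$0<r\le1$, put
\[
D(r)=\{(t,u)\in\C^2 : |t|<r,\ |t+u^d|<r\}.
\]
We shall compare the two metrics on the vector $(1,w)$, for small $w$. The Kobayashi
metric exceeds $1$ by a multiple of $|w|^d$, but the excess of the \car metric on
$D(1)$ is of smaller order.

Let $\HH$ be the upper half-plane. For $H$ holomorphic near $i$, define
\[
L_1H=H(i)-iH'(i),\qquad L_2H=H'(i)-iH''(i),\qquad L_3H=H''(i).
\]
Then
\begin{equation}
\label{eqL}
H(i)=L_1H+iL_2H-L_3H .
\end{equation}

\begin{lemma}
\label{lempick}
If $H\in\Hol(\HH,\HH)$, then $|\im L_kH|\le3\im L_1H$ for $k=1,2,3$.
\end{lemma}
\bp
Use the Nevanlinna representation
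\[
H(\tau)=a+\int_{\R\cup\{\infty\}}\frac{1+x\tau}{x-\tau}\,d\nu(x),
\]
where $a$ is real and $\nu$ is a finite positive measure. Put
$e^{i\theta}=(x+i)/(x-i)$. At $\tau=i$, the integrand and its first two derivatives
are $i$, $e^{i\theta}$ and $ie^{i\theta}(1-e^{i\theta})$. So $\im L_1H$, $\im L_2H$
and $\im L_3H$ are the integrals against $\nu$ of
\[
1-\cos\theta,\qquad 2\sin\theta\,(1-\cos\theta),\qquad(1+2\cos\theta)(1-\cos\theta).
\]
\ep

\begin{prop}
\label{propmodel}
There is a constant $A$, depending only on $d$, such that
\[
\gamma_{D(1)}\big(0;(1,w)\big)\le1+A|w|^{2d-1}
\]
for all sufficiently small $w$.
\end{prop}
\bp
All constants in this proof depend only on $d$. Let $m(\z)=i(1+\z)/(1-\z)$, and write
$z=t+u^d$. Since $m(z)-m(t)=2iu^d/\big((1-z)(1-t)\big)$, the formulas
\[
\tau=m(t),\qquad v=(2i)^{1/d}\,u\,(1-z)^{-1/d}(1-t)^{-1/d}
\]
define a biholomorphism of $D(1)$ onto
\[
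W=\{(\tau,v) : \im\tau>0,\ \im(\tau+v^d)>0\}.
\]
It sends $0$ to $(i,0)$, and sends the vector $(1,w)$ to $2i\,(1,w')$, where
$|w'|\le|w|$.

Let $F\in\Hol(D(1),\D)$ vanish at $0$. Regard $m\circ F$ as a function
$G\in\Hol(W,\HH)$, with $G(i,0)=i$. Then
\[
dF_0(1,w)=\alpha+\beta w',\qquad\text{where }
\alpha=\partial_\tau G(i,0),\quad\beta=\partial_vG(i,0).
\]
After rotating $F$, we have $\alpha=1-\varepsilon$ with $0\le\varepsilon\le1$.

{\sc Claim.} There is a constant $A_1$ such that
$|\beta|\,s\le A_1(\varepsilon+s^{2d-1})$ for $0<s\le\frac14$.

Put $g_k(v)=L_kG(\cdot,v)$. The set $\{|\tau-i|\le\frac12,\ |v|\le\frac12\}$ is
compact in $W$, and $G(i,0)=i$. So the functions $g_k$ are holomorphic on
$|v|<\frac12$, with a bound independent of $G$. Also $\im g_1(0)=\varepsilon$.

Let $\eta=e^{\pi i/d}$ and $v_j=s\eta^j$, for $0\le j<2d$. Each $v_j^d$ is real, so
$G(\cdot,v_j)$ is defined on all of $\HH$ and Lemma~\ref{lempick} applies to it.
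The numbers $\im g_1(v_j)$ are therefore non-negative. From the power series of $g_1$,
their mean is $\varepsilon+O(s^{2d})$. So each of them is $O(\varepsilon+s^{2d})$,
and the lemma gives
\begin{equation}
\label{eqsmall}
\im g_k(v_j)=O(\varepsilon+s^{2d})\qquad\text{for all } j \text{ and } k .
\end{equation}
Expanding in power series once more,
\[
\frac1{2d}\sum_{j=0}^{2d-1}\eta^{-j}\big(g_k(v_j)-\overline{g_k(v_j)}\big)
=g_k'(0)\,s+O(s^{2d-1}).
\]
By \eqref{eqsmall}, $g_k'(0)\,s=O(\varepsilon+s^{2d-1})$. Finally,
$\beta=g_1'(0)+ig_2'(0)-g_3'(0)$ by \eqref{eqL}.
\oec

For $0<|w|\le1/(4A_1)$, apply the Claim with $s=A_1|w|$. We obtain
\[
|dF_0(1,w)|\le1-\varepsilon+|\beta||w|\le1+(A_1|w|)^{2d-1}.
\]
\ep

{\sc Proof of Theorem \ref{thm2}.}
As $2d-1>d$, we can fix $w\in(0,1]$ so small that Proposition~\ref{propmodel} holds
on the disk of radius $w$, and $Aw^{2d-1}<2^{-d-2}w^d$. Then fix $r<1$ with
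\begin{equation}
\label{eqr}
\frac{1+Aw^{2d-1}}{r}<1+2^{-d-2}w^d ,
\end{equation}
and let $R_d=\tanh^{-1}r$.

Choose the uniformization of $C$ so that $0$ lies over a point of injectivity radius
at least $R_d$. Pull $M$ back to the universal cover $\D^2$ of $B\times C_1$.
We get a cyclic cover $M_1\to\D^2$, branched along the graphs of the elements of
$\Gamma$, and $\Om$ is the universal cover of $M_1$. Let
$(T,Z):\Om\to\D^2$ be the resulting map.

By the choice of $R_d$, the diagonal is the only one of these graphs that meets
$(r\D)^2$. Its complement in $(r\D)^2$ has fundamental group $\mathbb Z$. So the part
of $M_1$ over $(r\D)^2$ is $D(r)$, with projection $(t,u)\mapsto(t,t+u^d)$.
The maps $(t,u)\mapsto(s^dt,su)$, $0\le s\le1$, contract $D(r)$ to a point. Hence it
lifts to an open embedding $J:D(r)\to\Om$, with
\[
T\circ J=t,\qquad Z\circ J=t+u^d .
\]
Put $x=J(0)$ and $V=dJ_0(1,w)$.

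The map $(t,u)\mapsto(t/r,u/r^{1/d})$ takes $D(r)$ onto $D(1)$. So
Proposition~\ref{propmodel} gives
\begin{equation}
\label{eqcar}
\gamma_\Om(x;V)\le\frac1r\,\gamma_{D(1)}\big(0;(1,r^{1-1/d}w)\big)
\le\frac{1+Aw^{2d-1}}r .
\end{equation}

Now let $\phi\in\Hol(\D,\Om)$ satisfy $\phi(0)=x$ and $\phi'(0)=sV$, with $s>0$.
By the Schwarz lemma, $T\circ\phi=\z b_1$ and $Z\circ\phi=\z b_2$, where $b_1$ and
$b_2$ are holomorphic and bounded by $1$. Near $\z=0$ the map $\phi$ takes values in
$J(D(r))$, so
\[
b_1(0)=b_2(0)=s,\qquad b_2(\z)-b_1(\z)=(sw)^d\z^{d-1}+O(|\z|^d).
\]
By F.~Wiener's inequality, the Taylor coefficients of $b_1$ and $b_2$ of positive
order have modulus at most $1-s^2$. Therefore
\[
(sw)^d\le2(1-s^2)\le4(1-s).
\]
If $s\ge\frac12$, this gives $1/s\ge1+(1-s)\ge1+2^{-d-2}w^d$. If $s<\frac12$, the
same lower bound is trivial. So
\[
\kappa_\Om(x;V)\ge1+2^{-d-2}w^d .
\]
Together with \eqref{eqr} and \eqref{eqcar}, this shows that
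$\gamma_\Om(x;V)<\kappa_\Om(x;V)$.
\ep

Remark: The same estimates show that the two metrics differ on $D(1)$ itself.
For $n\ge2$, the $d$-fold cover of the Lie ball in $\C^n$ branched along a coordinate
hyperplane retracts onto a copy of $D(1)$. So these covers are not Lempert domains,
although the quotient of the Lie ball by the reflection in that hyperplane is one
\cite{ed23}.

\section{Open Problems}
\label{secopen}

\begin{question}
Do the \car and Kobayashi metrics differ on the universal cover of every Kodaira
fibration?
\end{question}

A positive answer to the next question would imply this, and would extend Frankel's
theorem.

\begin{question}
Must a Lempert manifold that covers a compact manifold be a bounded symmetric domain?
\end{question}

\begin{question}
If the fixed point set of a holomorphic self-map of a Lempert manifold has dimension
at least two, is it a holomorphic retract? Is it at least a Lempert manifold?
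\end{question}

\end{document}
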